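\documentclass[12pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\vt}{\vartheta}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\title[The Hodge index theorem in boundary cases]
{The Hodge Index Theorem and Rigidity in Boundary Cases of the Supercritical and Critical LYZ Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

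\begin{abstract}
We consider semistable classes for the LYZ equation on a compact K\"ahler manifold, with phase $0<\theta\le\pi$. We prove that the associated intersection form satisfies the strict Hodge index theorem on all of $H^{1,1}$, and we determine the equality case on a resolution of any subvariety. No semisubsolution is assumed, and the upper bound on the phase is optimal. This strengthens both rigidity theorems of Fu--Yau--Zhang--Zhang and extends them to the critical phase. For $\theta<\pi$, the hard Lefschetz theorem and the Hodge--Riemann relations also persist on the boundary of stability in every bidegree.
\end{abstract}

\maketitle

\section{Introduction}

Fix a compact connected K\"ahler manifold $(M,\omega)$ of dimension $n\ge3$ and a smooth closed real $(1,1)$-form $\chi$ on it. We write the eigenvalues of a real $(1,1)$-form $\eta$ relative to $\omega$ as $\lambda_j=\cot\vt_j$ with $\vt_j\in(0,\pi)$, and put
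\[
Q_\omega(\eta)=\sum_j\vt_j,\qquad P_\omega(\eta)=Q_\omega(\eta)-\min_j\vt_j .
\]
The Leung--Yau--Zaslow (LYZ), or deformed Hermitian--Yang--Mills, equation is
\[
Q_\omega(\chi+\ii\partial\bar\partial u)=\theta .
\]
It is supercritical if $0<\theta<\pi$ and critical if $\theta=\pi$. By the work of Collins--Jacob--Yau \cite{CJY}, Chen \cite{Chen} and Chu--Lee--Takahashi \cite{CLT}, supercritical solvability is governed by the integrals over subvarieties of the forms
\[
G_p(\chi)=\Ima\bigl(e^{\ii\theta}(\chi-\ii\omega)^p\bigr).
\]
For $\theta<\pi$, this is $\sin\theta$ times the form called $G_{p,\theta}$ in \cite{FYZZ}. Our normalization remains meaningful at $\theta=\pi$.

\begin{definition}
Let $0<\theta\le\pi$. The triple $(\chi,\omega,\theta)$ is \emph{semistable} if, for every $t>0$, the class $[\chi]+t[\omega]$ contains a smooth form with $Q_\omega<\theta$. In that case an irreducible subvariety $V$ of dimension $1\le p\le n-1$ is \emph{destabilizing} if $\int_VG_p(\chi)=0$.
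\end{definition}

For $\theta<\pi$, semistability is equivalent to the numerical condition of \cite[Definition~1.1]{FYZZ}, namely
\begin{equation}\label{eq:num}
\int_VG_k(\chi)\wedge\gamma^{\dim V-k}\ge0\qquad(1\le k\le\dim V)
\end{equation}
for all irreducible $V\subset M$ and all K\"ahler classes $\gamma$; see Proposition~\ref{prop:exist}. For $\theta=\pi$ it is the notion used in \cite{FLZZ}. On $H^{1,1}(M,\R)$ define
\[
L(\alpha)=\int_MG_{n-1}(\chi)\wedge\alpha,\qquad
B(\alpha,\beta)=\int_MG_{n-2}(\chi)\wedge\alpha\wedge\beta .
\]

Fu--Yau--Zhang--Zhang \cite{FYZZ} proved two rigidity theorems for $\theta<\pi$. Their Theorem~1.3 gives $L(\beta)\ge c\int_M\omega^{n-1}\wedge\beta$ for modified nef classes $\beta$, so that the destabilizing prime divisors form an exceptional family in the sense of Boucksom \cite{Bou}. Their Theorem~1.4 shows that $B$ is negative definite on the span of these divisors, provided that $\int_MG_n(\chi)=0$ and $[\chi]$ contains a smooth semisubsolution, that is, a form with $P_\omega\le\theta$. This hypothesis excludes destabilizing subvarieties of higher codimension. On the whole of $\ker L$ they obtain semidefiniteness. Related results for the $J$-equation are due to Liu \cite{Liu3,Liu} and Fu--Zhang \cite{FZ}. Fu--Li--Zhang--Zhang \cite{FLZZ} have since proved smoothness of weak solutions off the null locus without a semisubsolution. We are concerned here with rigidity.

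Our first result removes the semisubsolution, treats all of $\ker L$, includes the critical phase, and applies on every subvariety. Let $X$ be a compact connected K\"ahler manifold of dimension $m\ge2$, with $m\ge3$ if $\theta=\pi$. Let $g\colon X\to M$ be holomorphic with $\dim g(X)=m$, for example a resolution of a subvariety. Put
\[
L_X(\alpha)=\int_Xg^*G_{m-1}(\chi)\wedge\alpha,\qquad
B_X(\alpha,\beta)=\int_Xg^*G_{m-2}(\chi)\wedge\alpha\wedge\beta .
\]

\begin{theorem}\label{thm:index}
Let $(\chi,\omega,\theta)$ be semistable, with $0<\theta\le\pi$. For all $\alpha\in H^{1,1}(X,\R)$,
\begin{equation}\label{eq:KT}
L_X(\alpha)^2\ge B_X(\alpha,\alpha)\int_Xg^*\omega^m .
\end{equation}
One has $L_X(\alpha)=B_X(\alpha,\alpha)=0$ if and only if $\alpha$ is a real linear combination of classes of prime divisors $D$ for which $g(D)$ either has dimension less than $m-2$ or is destabilizing of dimension $m-2$.

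In particular, $B$ is negative definite on the entire hyperplane $\ker L\subset H^{1,1}(M,\R)$.
\end{theorem}

This also extends the singular Hodge inequality \cite[Theorem~5.5]{FYZZ}. It yields the following strengthening of both rigidity theorems.

\begin{theorem}\label{thm:rigid}
Let $(\chi,\omega,\theta)$ be semistable, with $0<\theta\le\pi$.
\begin{enumerate}
\item The form $B$ has signature $(1,h^{1,1}(M)-1)$. The cone
\[
\mathcal P=\{\beta: B(\beta,\beta)\ge0,\ B(\beta,\omega)\ge0\}
\]
contains the modified nef cone, and there is $c>0$ such that $L(\beta)\ge c\int_M\omega^{n-1}\wedge\beta$ on all of $\mathcal P$.
\item The prime divisors $D$ with $\int_DG_{n-1}(\chi)<c\int_D\omega^{n-1}$ have a negative definite intersection matrix for $B$. There are at most $h^{1,1}(M)-1$ of them. If $M$ is projective of Picard number $\rho(M)$, there are at most $\rho(M)-1$.
\item For every $g\colon X\to M$ as above, the prime divisors of $X$ that map onto destabilizing subvarieties of dimension $m-1$ have a negative definite intersection matrix for $B_X$.
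\end{enumerate}
\end{theorem}

The bound $\theta\le\pi$ is optimal. For $\pi<\theta<2\pi$, take a constant form on a flat torus with $\vt_1=\vt_2=\pi/2$ and all other angles equal to $(\theta-\pi)/(n-2)$. It solves the LYZ equation. By \eqref{eq:diag} below, both $G_{n-1}$ and $G_{n-2}$ annihilate $\ii(dz_1\wedge d\bar z_2+dz_2\wedge d\bar z_1)$.

For supercritical phases, no degeneration occurs in any positive degree. Put $\epsilon_{p,q}=(\ii)^{p-q}(-1)^{(p+q)(p+q-1)/2}$.

\begin{theorem}\label{thm:HR}
Let $0<\theta<\pi$ and assume \eqref{eq:num}. Let $0\le j\le n-1$, $r\ge0$ and $p+q=n-j-r$. Let $\gamma_0,\dots,\gamma_r$ be K\"ahler classes, and put $\Omega=[G_j(\chi)]\gamma_1\cdots\gamma_r$. Then
\[
\Omega\colon H^{p,q}(M)\longrightarrow H^{n-q,n-p}(M)
\]
is an isomorphism, and $\epsilon_{p,q}\int_M\alpha\wedge\bar\alpha\wedge\Omega>0$ for every nonzero $\alpha\in H^{p,q}(M)$ with $\Omega\gamma_0\alpha=0$. If $r=0$, the same inequality holds for every nonzero $\alpha\in H^{p,q}(M)$ with $[G_{j+1}(\chi)]\alpha=0$.
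\end{theorem}

For classes with smooth admissible representatives, index theorems of this kind were proved by Collins \cite{Col}, Xiao \cite{Xiao} and Fang--Ma \cite[Corollary~5.5]{FM}, and in \cite[Proposition~4.1]{FYZZ}. See also Liu--Sheng--Yau \cite{LSY} on positivity of supercritical LYZ pairs and Li \cite{Li} on Hodge--Riemann relations for $m$-positive forms. The point of our theorems is strictness on the boundary, where such representatives need not exist. A limiting argument gives only semidefiniteness, and on the boundary of the K\"ahler cone strictness does fail, even for big classes \cite{dCM}.

We show that the relevant form for $[\chi]+t[\omega]$ is definite with a constant of order at least $\sqrt t$. The form is polynomial in $t$, so a null vector at $t=0$ would force this constant to be $O(t)$. To gain the square root, we solve a twisted LYZ equation whose density is built from a given admissible form, and we mix the solution into that form with weight $\sqrt t$. Pairing an adapted density with the Cauchy--Schwarz inequality goes back to Chiose \cite{Chi} and Popovici \cite{Pop} and is also used in \cite{FYZZ}. The use of a slightly negative twist is due to Chen \cite{Chen}.

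The constant in Theorem~\ref{thm:rigid}(i) comes from compactness, whereas the constant in \cite{FYZZ} for the smaller cone is explicit. We do not prove an analogue of Theorem~\ref{thm:HR} at $\theta=\pi$.

Section~\ref{sec:prelim} collects the existence results and describes the twisted cone. Section~\ref{sec:mix} contains the mixing construction, and Section~\ref{sec:index} proves Theorems~\ref{thm:index} and~\ref{thm:rigid}. Sections~\ref{sec:point} and~\ref{sec:global} prove Theorem~\ref{thm:HR}.

\section{Preliminaries}\label{sec:prelim}

We assume $\theta<\pi$ except in Subsection~\ref{sub:proofs}, where the critical phase is reached by a limit. A constant is called \emph{uniform} if it depends only on $n$, on positive lower bounds for $\theta$ and $\int_M\omega^n$, and on upper bounds for the numbers $|\int_M\chi^j\wedge\omega^{n-j}|$. Such constants do not degenerate as $\theta\to\pi$.

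\subsection{Existence results}

\begin{proposition}\label{prop:exist}
\leavevmode
\begin{enumerate}
\item Semistability is equivalent to \eqref{eq:num}. In particular, it depends only on $[\chi]$, $[\omega]$ and $\theta$.
\item Let $0<a\le1/2$, and suppose that $[\chi]$ contains a smooth form with $P_\omega<\theta$. If $\varphi>0$ is smooth and $\int_M\varphi\,\omega^n=\int_M(G_n(\chi)+a\omega^n)$, then some smooth $\chi'\in[\chi]$ satisfies $P_\omega(\chi')<\theta$ and $G_n(\chi')+a\omega^n=\varphi\,\omega^n$.
\end{enumerate}
\end{proposition}

Part (ii) is Lin's theorem \cite[Theorem~1.4]{Lin} in the form of \cite[Proposition~2.6]{FYZZ}. The threshold $\varepsilon_{n,\theta}$ in the proof of that proposition is at least $1/(2\sin\theta)$.

For (i), condition \eqref{eq:num} and Chen's criterion \cite{Chen} give a form with $P_\omega<\theta$ in $[\chi]+t[\omega]$; see the proof of \cite[Lemma~3.2]{FYZZ}. By (ii) we may take $G_n$ to be a positive multiple of $\omega^n$, and then $Q_\omega<\theta$. The converse follows from \eqref{eq:diag}.

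\subsection{The twisted LYZ cone}

At a point, choose coordinates with $\omega=\sum\sin\vt_j\,e_j$ and $\eta=\sum\cos\vt_j\,e_j$, where $e_j=\ii\,dz_j\wedge d\bar z_j$. With $e_J=\prod_{j\in J}e_j$ and $\vt_J=\sum_{j\in J}\vt_j$,
\begin{equation}\label{eq:diag}
\frac{G_m(\eta)}{m!}=\Phi_m(\vt):=\sum_{|J|=m}\sin(\theta-\vt_J)\,e_J .
\end{equation}
Thus $G_m(\eta)$ is strongly positive if $Q_\omega(\eta)<\theta$, or if $P_\omega(\eta)<\theta$ and $m<n$. For $0<a<1$ put
\[
F(\eta)=\frac{G_n(\eta)}{\omega^n}+a=\frac{\sin(\theta-Q_\omega(\eta))}{\prod_j\sin\vt_j}+a,
\qquad K=\{\eta:P_\omega(\eta)<\theta,\ F(\eta)\ge0\}.
\]
We also regard $F$ and $K$ as a function and a set of eigenvalue vectors. The function $F$ is symmetric and multiaffine in $\lambda$. It increases strictly in each $\lambda_j$ where $P_\omega<\theta$, and
\begin{equation}\label{eq:wall}
F\le a-1<0\qquad\text{where }P_\omega=\theta .
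\end{equation}
So $K$ is closed, $\partial K=K\cap\{F=0\}$, and $K$ is preserved by increasing the eigenvalues. Its convexity is a case of Lin's theorem \cite{LinC}; we need slightly more.

\begin{lemma}\label{lem:cone}
The set $K$ is convex. If $\eta$ is an interior point and $H$ is a real $(1,1)$-form, then
\begin{equation}\label{eq:roots}
F(\eta+sH)=F(\eta)\prod_{i=1}^n(1+sx_i)
\end{equation}
with $x_i\in\R$, and $\eta+sH\in K$ exactly when all the factors $1+sx_i$ are nonnegative.
\end{lemma}

\begin{proof}
For $x=\cot\phi$ we have $F(x\omega)-a=\sin(\theta-n\phi)/\sin^n\phi$. This polynomial in $x$ has $n$ simple real roots, and its modulus reaches $1$ between consecutive roots. Hence $F(x\omega)$ is real-rooted. By the Grace--Walsh--Szeg\H{o} theorem \cite{Wag}, $F(\lambda)\ne0$ when all $\Ima\lambda_j>0$. So $t\mapsto F(\eta+t\omega)$ is real-rooted for every $\eta$.

By \eqref{eq:wall} and monotonicity, $\eta\in K$ exactly when all these roots are nonpositive. Thus the homogenization of $F$ is hyperbolic, and $K$ is an affine slice of its closed hyperbolicity cone. By G\aa rding \cite{Gar}, this cone is convex, and the polynomial is hyperbolic, with the same cone, in every interior direction. This gives all the assertions.
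\end{proof}

Unless stated otherwise, we now fix $a=\sin(\theta/2n)<1/2$. Put $\tau(\eta)=1+\tr_\omega\eta$.

\begin{lemma}\label{lem:bounds}
Let $\eta\in K$ and $\vt_1\ge\dots\ge\vt_n$. Then
\begin{equation}\label{eq:gap}
\vt_2+\dots+\vt_n\le\theta-\frac{\theta}{2n}.
\end{equation}
Moreover $\tau(\eta)\ge1+\max_j|\lambda_j|$, and for a uniform $c>0$,
\[
G_{n-1}(\eta)\wedge\omega\ge c\,\tau(\eta)\,\omega^n,\qquad G_{n-2}(\eta)\wedge\omega^2\ge c\,\omega^n .
\]
\end{lemma}

\begin{proof}
We have $Q_\omega-\theta<\vt_n<\pi/2$ and $\sin(Q_\omega-\theta)\le a$. So $Q_\omega\le\theta+\theta/2n$, and \eqref{eq:gap} follows from $\vt_1\ge Q_\omega/n$. Since $n\ge3$, any two angles have sum less than $\pi$, so $\lambda_i+\lambda_j>0$ for $i\ne j$. Hence $\tr_\omega\eta\ge\lambda_n=\max_j|\lambda_j|$.

For $k=2,3$, the number $\theta-\sum_{j\ge k}\vt_j$ lies in $[\theta/2n,\pi-\vt_k]$, so its sine is at least $\sin(\theta/2n)\sin\vt_k$. Keep only the corresponding term of \eqref{eq:diag}. This gives $G_{n-1}\wedge\omega\ge c\,\omega^n/\sin\vt_n$ and $G_{n-2}\wedge\omega^2\ge c\,\omega^n$. Finally, $1/\sin\vt_n=(1+\lambda_n^2)^{1/2}\ge\tau/(n+1)$.
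\end{proof}

\section{A representative with a large margin}\label{sec:mix}

Adding $t\omega$ to a form in $K$ moves it a distance of order $t$ from $\partial K$. We find a representative of the same class whose distance is of order $\sqrt t$ in a harmonic mean. Put $A=1+|\cot\theta|$, so that $\eta+A\omega\ge\omega$ for $\eta\in K$.

\begin{proposition}\label{prop:mix}
Suppose $Q_\omega(\chi)<\theta$. Let $w(\eta)$ be either $\tau(\eta)$ or $(\eta+A\omega)^n/\omega^n$. For $0<t\le1$, there are a smooth $\eta\in[\chi]+t[\omega]$ and a continuous function $\mu\colon M\to(0,1]$ such that
\[
\eta-\mu\omega\in K\quad\text{on }M,\qquad \int_M\frac{w(\eta)}{\mu}\,\omega^n\le\frac{C}{\sqrt t}.
\]
The constant $C$ is uniform for the first weight. For the second, it also depends on $A$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:exist}(ii), there is $\chi'\in[\chi]$ with values in the interior of $K$ such that
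\[
F(\chi')=b\,w(\chi),\qquad b=\frac{\int_MF(\chi)\,\omega^n}{\int_Mw(\chi)\,\omega^n}\ge c .
\]
Let $\rho>0$ be the largest function with $\chi'-\rho\omega\in K$. In \eqref{eq:roots} for $\chi'$ and $H=\omega$, all $x_i$ are positive and $1/\rho=\max x_i$. So
\[
\frac1\rho\le\sum_ix_i=\frac{nG_{n-1}(\chi')\wedge\omega}{F(\chi')\,\omega^n},
\]
and hence
\[
\int_M\frac{w(\chi)}\rho\,\omega^n\le\frac nb\int_MG_{n-1}(\chi)\wedge\omega\le C .
\]
Set $s=\sqrt t$ and
\[
\eta=(1-s)\chi+s\chi'+t\omega,\qquad \mu=\min\{1,t+s\rho\}.
\]
By convexity, $\eta-\mu\omega\in K$. For either weight, the function $w(\eta)-(1-s)^nw(\chi)$ is nonnegative. Its integral is cohomological and is at most $C(s+t)$. Using $\mu\ge t$ on this part of $w(\eta)$ and $1/\mu\le1+1/(s\rho)$ on the rest, we obtain
\[
\int_M\frac{w(\eta)}\mu\,\omega^n\le\frac{C(s+t)}t+C+\frac Cs\le\frac{C'}{\sqrt t}.\qedhere
\]
\end{proof}

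\section{The index theorem and divisorial rigidity}\label{sec:index}

\subsection{Uniform inequalities for stable classes}

\begin{lemma}\label{lem:point11}
If $\eta-\mu\omega\in K$ with $0<\mu\le1$, and $H$ is a real $(1,1)$-form with $G_{n-1}(\eta)\wedge H=0$, then for a uniform $c>0$,
\[
-G_{n-2}(\eta)\wedge H^2\ge\frac{c\,\mu}{\tau(\eta)}|H|_\omega^2\,\omega^n .
\]
\end{lemma}

\begin{proof}
In \eqref{eq:roots} we have $\sum x_i=0$. Comparing the coefficients of $s^2$ gives
\[
-n(n-1)G_{n-2}(\eta)\wedge H^2=F(\eta)|x|^2\omega^n .
\]
If $s>0$ and $s|x|\le1$, then $\eta\pm sH\in K$. By Lemma~\ref{lem:bounds},
\[
2s|H|_\omega\le C\bigl(\tau(\eta+sH)+\tau(\eta-sH)\bigr)=2C\tau(\eta).
\]
Thus $|H|_\omega\le C\tau(\eta)|x|$. Integrating the lower bound for $G_{n-1}\wedge\omega$ along the segment from $\eta-\mu\omega$ to $\eta$ gives $F(\eta)\ge c\mu\tau(\eta-\mu\omega)\ge c'\mu\tau(\eta)$. The lemma follows.
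\end{proof}

Let $L_t$ and $B_t$ denote the forms $L$ and $B$ for $\chi+t\omega$.

\begin{proposition}\label{prop:stable}
Suppose $Q_\omega(\chi)<\theta$ and $0<t\le1$. With uniform constants:
\begin{enumerate}
\item $L_t(\omega)\ge L(\omega)\ge c$ and $B(\omega,\omega)\ge c$.
\item $L(\alpha)^2\ge B(\alpha,\alpha)\int_M\omega^n$ for all $\alpha\in H^{1,1}(M,\R)$.
\item If $L_t(\alpha)=0$ and $\Psi$ is a smooth closed real $(2n-2)$-form, then
\[
\sqrt t\,\Bigl(\int_M\alpha\wedge\Psi\Bigr)^2\le-C\sup_M|\Psi|_\omega^2\;B_t(\alpha,\alpha).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) follows from Lemma~\ref{lem:bounds}.

For (ii), take any $a\in(0,1)$ and put $b=L(\alpha)/\int_MF(\chi)\omega^n$. Since $G_{n-1}(\chi)$ is closed and positive, a linear elliptic equation gives $H\in\alpha$ with $G_{n-1}(\chi)\wedge H=bF(\chi)\omega^n$. In \eqref{eq:roots} this says $\sum x_i=nb$, so $\sum_{i<j}x_ix_j\le\binom n2b^2$. Hence $G_{n-2}(\chi)\wedge H^2\le b^2F(\chi)\omega^n$. Integrate, use $F(\chi)\ge a$, and let $a\to1$.

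For (iii), take $\eta$ and $\mu$ from Proposition~\ref{prop:mix} with $w=\tau$, and choose $H\in\alpha$ with $G_{n-1}(\eta)\wedge H=0$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:point11},
\[
\Bigl(\int_M|H|_\omega\,\omega^n\Bigr)^2
\le\int_M\frac{\mu|H|_\omega^2}{\tau(\eta)}\,\omega^n\int_M\frac{\tau(\eta)}\mu\,\omega^n
\le-\frac{C}{\sqrt t}B_t(\alpha,\alpha).\qedhere
\]
\end{proof}

\subsection{Passage to the boundary}\label{sub:proofs}

Here $0<\theta\le\pi$ and the triple is semistable. By \eqref{eq:diag}, each class $[G_k(\chi)]$ is a limit of classes of strongly positive forms. So its pullback to $X$ pairs nonnegatively with closed positive currents. In particular, distinct prime divisors satisfy $B_X(D_i,D_j)\ge0$, and therefore, as in \cite[Section~5]{FYZZ},
\begin{equation}\label{eq:abs}
B_X\Bigl(\sum x_iD_i,\sum x_iD_i\Bigr)\le B_X(E,E),\qquad E=\sum|x_i|D_i .
\end{equation}

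\begin{proof}[Proof of Theorem~\ref{thm:index}]
If $m=2$, the identity $G_1^2=\sin\theta\,G_2+\omega^2$ reduces the theorem to the classical Hodge index theorem. Assume $m\ge3$, and fix a K\"ahler form $\kappa$ on $X$.

Let $N$ be the union of the irreducible subvarieties $W\subset X$ with $\dim g(W)<\dim W$. It is the null locus of the nef and big class $g^*[\omega]$. By Collins--Tosatti \cite{CT}, $N$ is a proper analytic subset, and there is a K\"ahler current $g^*\omega+\ii\partial\bar\partial\psi$ with $\psi$ smooth off $N$ and $\psi\to-\infty$ along $N$. Let $\Psi$ be a closed real $(2m-2)$-form with compact support in $X\setminus N$. The regularized maximum of $\psi$ and a sufficiently negative constant gives a smooth semipositive form $\omega'\in g^*[\omega]$ that is positive on $\operatorname{supp}\Psi$.

We approximate by stable data on $X$. Given $\delta>0$, choose $\chi_\delta\in[\chi]+\delta[\omega]$ and $\theta'\in(\theta-\delta,\theta)$ with $\max Q_\omega(\chi_\delta)<\theta'$. Choose $\Lambda$ with $\chi_\delta\le\Lambda\omega$. As in \cite[Lemma~5.2]{FYZZ}, the min--max principle gives
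\[
Q_{g^*\omega+\varepsilon\kappa}(g^*\chi_\delta+\Lambda\varepsilon\kappa)\le\max Q_\omega(\chi_\delta)<\theta'
\]
where $g$ is an immersion, and hence everywhere. By Proposition~\ref{prop:exist}(i), we may replace the background form by $\omega'+\varepsilon\kappa$, at the cost of adding $\delta[\omega'+\varepsilon\kappa]$ to the first class. Let $\delta\to0$, with $\varepsilon$ so small that $(1+|\Lambda|)\varepsilon\to0$. We obtain triples $(\chi_\nu,\omega_\nu,\theta_\nu)$ on $X$ such that
\[
Q_{\omega_\nu}(\chi_\nu)<\theta_\nu<\pi,\qquad
([\chi_\nu],[\omega_\nu],\theta_\nu)\to(g^*[\chi],g^*[\omega],\theta),\qquad
|\Psi|_{\omega_\nu}\le C .
\]
Proposition~\ref{prop:stable} applies to them with constants independent of $\nu$. Part (ii) gives \eqref{eq:KT}.

Suppose $L_X(\alpha)=B_X(\alpha,\alpha)=0$. Subtract from $\alpha$ the multiple of $[\omega_\nu]$ that places it in $\ker L_t$ for the $\nu$th triple. Apply part (iii) and let $\nu\to\infty$. By part (i), the limiting class is $\alpha_t=\alpha+O(t)$. So
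\[
\sqrt t\,\Bigl(\int_X\alpha_t\wedge\Psi\Bigr)^2\le-CB_X(\alpha,\alpha)+O(t)=O(t).
\]
Letting $t\to0$ gives $\int_X\alpha\wedge\Psi=0$. Since $\Psi$ was arbitrary, Poincar\'e duality shows that $\alpha$ vanishes in $H^2(X\setminus N,\R)$. Hence $\alpha=\sum x_i\{D_i\}$, where the $D_i$ are the divisorial components of $N$.

These divisors have $\dim g(D_i)\le m-2$, so $L_X(D_i)=0$. By \eqref{eq:KT} and \eqref{eq:abs}, the class of $E=\sum|x_i|D_i$ is a null vector of the positive semidefinite form $L_X^2-B_X\int_Xg^*\omega^m$. It therefore lies in the radical of that form, which gives $B_X(E,\cdot)=0$. Each $B_X(D_i,\kappa)$ is nonnegative, so it vanishes whenever $x_i\ne0$.

Finally, let $D$ be a prime divisor with $\dim g(D)\le m-2$, and let $\beta\in H^{1,1}(X,\R)$. The class $g_*(D\cdot\beta)$ lies in $H_{2m-4}(g(D),\R)$. It vanishes if $\dim g(D)<m-2$. Otherwise it is a multiple of $[g(D)]$, and the multiple is positive for $\beta=[\kappa]$. Thus $B_X(D,\kappa)=0$ exactly for the divisors in the statement, and for these $B_X(D,\cdot)=0$. This proves both directions of the equality case.
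\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
(i) Passing to the limit in Proposition~\ref{prop:stable}(i) gives $L(\omega)>0$ and $B(\omega,\omega)>0$. Together with Theorem~\ref{thm:index}, this gives the signature. So $\mathcal P$ is a closed forward light cone. The function $L$ does not vanish on the connected set $\mathcal P\setminus\{0\}$ and is positive at $[\omega]$. Compactness gives $c$.

A modified K\"ahler class $\beta$ contains a K\"ahler current $T$ with analytic singularities in codimension at least two \cite{Bou}. Then $T\wedge T$ is a closed positive current in $\beta^2$ \cite[Chapter~III, \S4]{Dem}, so $\beta\in\mathcal P$. Modified nef classes are limits of such classes.

(ii) A nonzero effective combination $E$ of these divisors violates the inequality in (i), so its class is not in $\mathcal P$. Since $B(E,\omega)\ge0$, we get $B(E,E)<0$. Now \eqref{eq:abs} gives negative definiteness. The classes are therefore linearly independent, and their span contains no K\"ahler class. This gives both bounds.

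(iii) These divisors lie in $\ker L_X$. If the matrix were not negative definite, \eqref{eq:abs} and \eqref{eq:KT} would give a nonzero effective combination $E$ with $B_X(E,E)=0$. By Theorem~\ref{thm:index}, its class would be a combination of divisors contracted by $g$. This contradicts $\int_Eg^*\omega^{m-1}>0$.
\end{proof}

\section{A pointwise estimate in higher degree}\label{sec:point}

From now on $\theta<\pi$ is fixed, and constants may depend on it. We need an analogue of Lemma~\ref{lem:point11} in every bidegree. It must hold on the twisted cone $K$ and be linear in $\mu$, with no upper bound on the eigenvalues.

\subsection{Squarefree algebras}

For a finite set $S$, let $R_S=\R[e_j:j\in S]/(e_j^2)$, and let $\int$ denote the coefficient of the product of all the variables. For $G\in R_S$ we study the form $\int Guv$ on a space $E_l$ in two settings. In the \emph{graded} setting, $E_l=R_S^l$ and $G$ is homogeneous of degree $|S|-2l$. In the \emph{filtered} setting, $E_l=R_S^{\le l}$. We put $E_l=0$ for $l<0$. We write $E_l'$ and $E_l''$ for the same spaces without $e_1$ and without $e_1,e_2$, respectively.

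Call $G$ \emph{$l$-regular} if $(-1)^l\int Guv$ is nondegenerate on $E_l$, and its positive index minus its negative index equals
\[
\dim E_l'-\dim E_{l-1}'=\dim E_l''-\dim E_{l-2}'' .
\]
For $l=0$, or for empty $S$, this means $\int G>0$. In the graded setting, $(\sum e_j)^{|S|-2l}$ is $l$-regular by the classical Hodge--Riemann relations. In the filtered setting, $G$ is \emph{regular} if it is $l$-regular for all $l$. Equivalently, there are orthogonal decompositions $E_l=P_0\oplus\dots\oplus P_l$ with $(-1)^i\int Gu^2$ positive definite on $P_i$. So products of regular elements in disjoint sets of variables are regular. Positive rescalings of the variables preserve all these notions.

\begin{lemma}\label{lem:elim}
The following hold in both settings.
\begin{enumerate}
\item Write $G=G^0+e_1G^1$. Suppose that $u\mapsto\int G^0u\,(\cdot)$ maps $E_l'$ onto $(E_{l-1}')^*$. Then $G$ is $l$-regular if and only if $(-1)^l\int G^1u^2$ is positive definite on the kernel of this map.
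\item Write $G=G^0+e_1G^1+e_2G^2+e_1e_2G^{12}$, and suppose that $G^0$ is $(l-1)$-regular. For $u\in E_l''$, define $w_i\in E_{l-1}''$ by $\int G^0w_iv=\int G^iuv$ for all $v\in E_{l-1}''$. Then $G$ is $l$-regular if and only if
\[
\Sigma(u)=(-1)^l\int\bigl(G^{12}u^2-2G^0w_1w_2\bigr)
\]
is positive definite on $\{u\in E_l'':\int G^0uv=0\text{ for all }v\in E_{l-2}''\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A form $q(u)+2\langle Tu,v\rangle$ with $T$ onto is the orthogonal sum of $q|_{\ker T}$ and a hyperbolic form. Applying this to $u+e_1v$ and counting dimensions gives (i).

In (ii), the value of the form on $u+e_1v_1+e_2v_2+e_1e_2v$ is
\[
(-1)^l\Sigma(u)+2\int G^0(v_1+w_1)(v_2+w_2)+2\int G^0uv .
\]
The middle term is hyperbolic. It remains to check that no nonzero $v\in E_{l-2}''$ pairs trivially with $E_l''$. This is clear in the filtered setting. In the graded setting, $G^0v=0$ implies $G^0e_jv=0$. So $e_jv=0$ for all $j$, and $v=0$.
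\end{proof}

\begin{lemma}\label{lem:filtered}
Let $G=\prod_j(1+b_je_j)\prod_r(1+\ell_r)$, where $b_j\in\R$ and each linear form $\ell_r=\sum_j\ell_{rj}e_j$ has either all coefficients nonnegative or all nonpositive. If all coefficients $g_I$ of $G=\sum g_Ie_I$ are positive, then $G$ is regular in the filtered setting.
\end{lemma}

\begin{proof}
We use standard facts on real stable polynomials \cite{Br,Wag}. For any $G$ of this shape,
\[
\sum_Ig_Ix^{S\setminus I}=\prod_r\Bigl(1+\sum_j\ell_{rj}\partial_j\Bigr)\prod_j(x_j+b_j)
\]
is real stable, because each operator preserves real stability. Hence the Rayleigh inequalities hold:
\begin{equation}\label{eq:Ray}
g_{I\cup i}\,g_{I\cup j}\ge g_I\,g_{I\cup\{i,j\}}\qquad(i\ne j,\ i,j\notin I).
\end{equation}
We induct on $|S|$. The case $|S|\le1$ is immediate. For $|S|=2$, Lemma~\ref{lem:elim}(ii) requires only $2g_1g_2>g_{12}$, which follows from \eqref{eq:Ray}. Let $|S|\ge3$, and suppose that $G$ is not regular.

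\emph{Reduction to one factor.} Write $G=G^0+e_1G^1$. By induction $G^0$ is regular. Moreover,
\[
G^1=G^0\Bigl(b+\sum_r\ell_{r1}y_r\Bigr),\qquad y_r=(1+\ell_r|_{e_1=0})^{-1}-k_r,
\]
where $k_r\in\R$ is chosen so that $\int G^0y_r=0$, and $b=\int G/\int G^0>0$. By Lemma~\ref{lem:elim}(i), some nonzero $u$ in one of the spaces $P_l$ of $G^0$ has $(-1)^l\int G^1u^2\le0$. So $(-1)^l\ell_{r1}\int G^0y_ru^2<0$ for some $r$.

Multiply this $\ell_{r1}$ by a large positive number, set the other $\ell_{r'1}$ to zero, and adjust $b_1$ to keep $b$ fixed. The new element is still not regular. It has the same $G^0$ and the same top coefficient. Its coefficients are positive, since \eqref{eq:Ray} gives $g_{I\cup1}/g_I\ge g_S/g_{S\setminus1}$ for $1\notin I$.

Repeating this for each variable, we may assume that every variable occurs in at most one $\ell_r$. By induction, $G$ is not a product over two disjoint nonempty sets of variables. So $G=\prod(1+b_je_j)(1\pm\sum m_je_j)$ with all $m_j>0$. We show that such a $G$ is regular.

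\emph{The minus sign.} Here $b_j>0$, and we rescale to $b_j=1$. Let $\phi$ be the linear functional with $\phi(e_I)=1$ for all $I$, and let $D$ be the derivation with $De_j=m_je_j$. Then $\int Gu=\phi(g_Su+Du)$. The elements $f_I=\prod_{j\in I}(e_j-1)$ with $|I|\le l$ form a basis of $E_l$, and
\[
\phi(f_If_J)=(-1)^{|I|}\delta_{IJ},\qquad Df_I=\sum_{j\in I}m_j(f_I+f_{I\setminus j}).
\]
When $|I|\equiv|J|\pmod2$, it follows that
\[
\int Gf_If_J=(-1)^{|I|}\Bigl(g_S+2\sum_{j\in I}m_j\Bigr)\delta_{IJ}.
\]
The form is thus positive definite on the span of the even $f_I$ and negative definite on the span of the odd ones. So $G$ is regular.

\emph{The plus sign.} At most one $b_j$ is nonpositive, since $g_j=b_j+m_j>0$ and $g_{ij}=g_ig_j-m_im_j>0$. We may therefore assume $b_1=b_2=1$. Put $Y=\prod_{j\ge3}(1+b_je_j)$ and $z=1+\sum_{j\ge3}m_je_j$. Then
\[
G^0=Yz,\qquad G^i=G^0+m_iY,\qquad G^{12}=G^0+(m_1+m_2)Y .
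\]
In Lemma~\ref{lem:elim}(ii) we have $w_i=w_0+m_iw$, where $w_0$ does not depend on $m_1,m_2$, and $\int G^0wv=\int Yuv$ for $v\in E_{l-1}''$. Hence
\[
\Sigma(u)=\Sigma^\flat(u)+2m_1m_2(-1)^{l-1}\int G^0w^2,
\]
where $\Sigma^\flat$ corresponds to the parameters $(m_1+m_2,0)$. These parameters give the element $(1+e_2)(G^0+e_1G^{12})$, which is regular by induction. So $\Sigma^\flat$ is positive definite.

For $v\in E_{l-2}''$ we have $\int G^0wzv=\int G^0uv=0$, so $w$ is orthogonal to $zE_{l-2}''$. Both $G^0$ and $G^0z^2$ are regular by induction. Comparing signatures, the orthogonal complement of $zE_{l-2}''$ in $E_{l-1}''$ is definite of sign $(-1)^{l-1}$. Therefore $\Sigma\ge\Sigma^\flat$, and $G$ is regular.
\end{proof}

\subsection{The LYZ forms}

We now work in the graded setting, with $\Phi_m(\vt)\in R_S$ defined by \eqref{eq:diag} and $|S|=m+2l$. We allow zero angles.

\begin{lemma}\label{lem:graded}
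If $\vt_j\ge0$ and $\vt_S<\theta$, then $\Phi_m(\vt)$ is $l$-regular.
\end{lemma}

\begin{proof}
We induct on $|S|$ and may assume $l\ge1$. For fixed $\vt_1+\vt_2$, the form $\Sigma$ of Lemma~\ref{lem:elim}(ii) is affine in $\sin\vt_1\sin\vt_2$. Indeed, $G^{12}$ is fixed and $w_i$ is linear in $(\cos\vt_i,\sin\vt_i)$. So if regularity fails with $\vt_1\ne\vt_2$ both positive, it also fails either for the pair $(\vt_1+\vt_2,0)$ or for the pair of equal angles with the same sum.

The counterexamples with a given sum $\vt_S$ form a compact set. Among those with the fewest nonzero angles, choose one minimizing $\sum\vt_j^2$. Its nonzero angles are all equal.

It therefore suffices to treat $k$ angles equal to $\beta$ and the others zero, with $k\beta<\theta$. The case $\beta=0$ is classical, so by continuity we need only prove nondegeneracy for $\beta>0$. Let $x$ be the sum of the first $k$ variables and $y$ the sum of the others. Then
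\[
m!\,\Phi_m=\Ima\bigl(e^{\ii\theta}(y+e^{-\ii\beta}x)^m\bigr)=\sin\theta\prod_{r=1}^m(y+c_rx).
\]
The $c_r$ are real, since $|1+e^{-\ii\beta}z|=|1+e^{\ii\beta}z|$ forces $z\in\R$. The coefficient of $x^iy^{m-i}$ is $\binom mi\sin(\theta-i\beta)$, which is positive for $i\le\min\{k,m\}$.

If $m\le k$, all $c_r$ are positive. Then $\Phi_m$ is a product of positive $(1,1)$-forms, and Timorin's mixed hard Lefschetz theorem \cite{Tim} gives nondegeneracy.

If $m>k$, use the Lefschetz decomposition for $y$. It writes the algebra of the last $|S|-k$ variables as an orthogonal sum of modules $v\,\R[y]/(y^{d+1})$, where $\deg v=i$ and $d=|S|-k-2i$. Our form splits accordingly. With $l'=l-i\ge0$, we have $d=m-k+2l'>l'$. So setting $y=1$ identifies each block, up to a nonzero factor, with the filtered form of $\prod_r(1+c_rx)$ on $R_{\{1,\dots,k\}}^{\le l'}$. This element has positive coefficients, and Lemma~\ref{lem:filtered} applies.
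\end{proof}

Adjoin to $\vt_1,\dots,\vt_n$ an auxiliary angle $\vt_0=0$.

\begin{lemma}\label{lem:inverse}
Let $S\subset\{0,\dots,n\}$, $|S|=m+2l$ and $m\le n-1$. If $\eta-\mu\omega\in K$ with $0<\mu\le1$, then $\Phi_m(\vt)\in R_S$ is $l$-regular, and its matrix in the monomial basis has an inverse of norm at most $C/\mu$.
\end{lemma}

\begin{proof}
\emph{Step 1: regularity on $\partial K$.} Let $\lambda\in\partial K$. If $S$ omits one of $1,\dots,n$, then Lemma~\ref{lem:graded} applies. Otherwise, let $\lambda_*$ satisfy $\lambda_*\omega\in\partial K$. At that point $\Phi_m$ is a power of a positive linear form, so it is $l$-regular. At any other point of $\partial K$, monotonicity allows us to assume $\lambda_1>\lambda_*>\lambda_2$.

Fix $\lambda_3,\dots,\lambda_n$, and put $\phi=\theta-\sum_{j\ge3}\vt_j$ and $x_i=\lambda_i-\cot\phi>0$ for $i=1,2$. The equation $F=0$ reads $x_1x_2=\text{const}$. By \eqref{eq:wall}, this whole branch of the hyperbola lies in $\partial K$. After rescaling $e_1$ and $e_2$ by $\sin\vt_1$ and $\sin\vt_2$, the form $\Sigma$ of Lemma~\ref{lem:elim}(ii) is symmetric and biaffine in $(\lambda_1,\lambda_2)$. On the branch it therefore equals $\Sigma'+(x_1+x_2)\Sigma''$ with fixed forms $\Sigma',\Sigma''$.

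Letting $x_1\to\infty$ shows that $\Sigma''$ is a positive multiple of the form for $(\vt_1,\vt_2)=(0,\phi)$. By Lemma~\ref{lem:graded} and continuity, $\Sigma''\ge0$. Moving along the branch until $\lambda_1=\lambda_*$ decreases $x_1+x_2$, so regularity at the new point implies regularity at the old one. The number of eigenvalues equal to $\lambda_*$ has increased, and finitely many such moves finish this step.

\emph{Step 2: the estimate.} If $\vt_S\le\theta-\theta/2n$, use Lemma~\ref{lem:graded} and compactness. Otherwise let $\vt_1$ be the largest angle of $\eta$. By \eqref{eq:gap}, $1\in S$, and also $\vt_1\ge\theta/2n$. Decrease $\lambda_1$ until $\partial K$ is reached. It drops by at least $\mu$ and stays in a fixed compact interval. So the new angle $\vt_1'<\theta$ satisfies $\vt_1'-\vt_1\ge c\mu$.

Let $\Xi(\phi)$ be the form in Lemma~\ref{lem:elim}(i) when $\vt_1$ is replaced by $\phi$. The map in that lemma does not depend on $\phi$. By \eqref{eq:gap}, Lemma~\ref{lem:graded} at $\phi=0$, and compactness, this map has a uniformly bounded right inverse, and $\Xi(0)\ge c$ on its kernel. Since $\Xi$ is linear in $(\cos\phi,\sin\phi)$,
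\[
\sin\vt_1'\;\Xi(\vt_1)=\sin\vt_1\;\Xi(\vt_1')+\sin(\vt_1'-\vt_1)\,\Xi(0).
\]
By Step 1, $\Xi(\vt_1')>0$. Hence $\Xi(\vt_1)\ge c\mu$, and block elimination gives the bound.
\end{proof}

\subsection{The estimate in the exterior algebra}

Let $\Omega$ and $\Omega'$ be real forms of bidegrees $(m,m)$ and $(m+1,m+1)$ on $\C^n$, and let $p+q=n-m$. Put $h_\Omega(u)=\epsilon_{p,q}\,u\wedge\bar u\wedge\Omega/\mathrm{vol}$. Call $\Omega$ \emph{Lefschetz} if $h_\Omega$ is nondegenerate for all such $p,q$. Call $(\Omega,\Omega')$ a \emph{positive pair} if $\Omega'\colon\Lambda^{p,q}\to\Lambda^{n-q+1,n-p+1}$ is onto and $h_\Omega$ is positive definite on its kernel. On $\Lambda^{p,q}\oplus\Lambda^{p-1,q-1}$ consider the Hermitian form
\[
\mathcal B(u,v)=h_\Omega(u)+\epsilon_{p,q}(u\wedge\bar v+v\wedge\bar u)\wedge\Omega'/\mathrm{vol}.
\]
It is nondegenerate exactly when $\Omega'$ is onto and $h_\Omega$ is nondegenerate on $\ker\Omega'$. The inverse of this restriction is then a compression of $\mathcal B^{-1}$.

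We shall use the following continuity principle. If $\mathcal B$ is nondegenerate along a connected family containing a positive pair, then every pair in the family is positive, and $h_\Omega\ge\|\mathcal B^{-1}\|^{-1}$ on $\ker\Omega'$. When $\Omega'=\Omega\wedge\gamma$, we have
\begin{equation}\label{eq:border}
\mathcal B(u,v)=h_\Omega(u+\gamma\wedge v)-h_\Omega(\gamma\wedge v),
\end{equation}
so $\mathcal B$ is nondegenerate if $\Omega$ and $\Omega\wedge\gamma^2$ are Lefschetz.

\begin{proposition}\label{prop:point}
Let $\eta-\mu\omega\in K$ with $0<\mu\le1$. Put $\xi=\eta+A\omega$, and let $C_0^{-1}\xi\le\gamma_i\le C_0\xi$ for $0\le i\le r$. Let $j\le n-1$ and $\Omega=G_j(\eta)\wedge\gamma_1\wedge\dots\wedge\gamma_r$. Let $\Omega'=\Omega\wedge\gamma_0$ or, if $r=0$, let $\Omega'=G_{j+1}(\eta)$. Then $(\Omega,\Omega')$ is a positive pair, and
\[
\epsilon_{p,q}\,u\wedge\bar u\wedge\Omega\ge c\mu|u|_\xi^2\,\xi^n\qquad\text{whenever }\Omega'\wedge u=0,
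\]
with $c=c(n,\theta,C_0)>0$.
\end{proposition}

\begin{proof}
Use the coordinates of \eqref{eq:diag}, in which $\xi$ is uniformly equivalent to $\sum e_i$. For a diagonal form $\Phi$, the Hermitian form $h_\Phi$ splits over the subspaces $dz_I\wedge d\bar z_J\wedge(R_S^l\otimes\C)$, where $I,J,S$ partition the indices. Up to sign, each block is the graded form of $\Phi$ on $R_S^l$.

Let $\mathcal A$ be the compact closure of the set of angle vectors of $K$. We claim that, for positive $(1,1)$-forms $\gamma_i$, the form $\Phi_j(\vt)\wedge\gamma_1\wedge\dots\wedge\gamma_r$ is Lefschetz in each of two cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the dimension $d$ is arbitrary, $\vt_i\ge0$ and $\sum\vt_i<\theta$;
\item $d=n$, $\vt\in\mathcal A$ and $r\ge1$.
\end{enumerate}
For $r=0$ this is Lemma~\ref{lem:graded}. For $r\ge1$ we follow Timorin's induction on $d$ \cite{Tim}.

The form $\zeta=\sum e^{\ii(\theta/2-\vt_i)}e_i$ has positive real part. On a hyperplane $H$ we can therefore diagonalize it again, with angles interlacing the $\vt_i$. These angles are nonnegative and have sum at most $\theta$. The sum is less than $\theta$ if $\Phi_{d-1}|_H\ne0$. This holds for generic $H$, because $\Phi_{d-1}\ne0$; in case (b) we use \eqref{eq:gap}.

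Put $\Omega^-=\Phi_j\wedge\gamma_1\wedge\dots\wedge\gamma_{r-1}$. On a generic $H$, the pair $(\Omega^-,\Omega^-\wedge\gamma_r)$ is positive. To see this, apply case (a) in dimension $d-1$ and the continuity principle, deforming the angles to zero and the $\gamma_i$ to the standard form. Write $\gamma_r=\ii\sum\sigma_i\wedge\bar\sigma_i$ with all $H_i=\ker\sigma_i$ generic. If $\Omega^-\wedge\gamma_r\wedge u=0$, then the nonnegative numbers $h_{\Omega^-|_{H_i}}(u|_{H_i})$ sum to zero. So $u|_{H_i}=0$ for all $i$, and $u=0$ because $\deg u<d$. This proves the claim.

By (b) and compactness, the forms with $r\ge1$ have uniformly bounded inverses. For $r=0$, Lemma~\ref{lem:inverse} bounds the inverse by $C/\mu$. So \eqref{eq:border} gives $\|\mathcal B^{-1}\|\le C/\mu$ when $\Omega'=\Omega\wedge\gamma_0$.

Let $\Omega'=G_{j+1}(\eta)$. If $pq=0$, then $\mathcal B=h_\Omega$. Otherwise $j+1\le n-1$. Up to constant rescalings, $\mathcal B$ is then the form of $\Phi_{j+1}+e_0\Phi_j=\Phi_{j+1}(0,\vt)$ on the elements $u+e_0\wedge v$. This is a sum of blocks covered by Lemma~\ref{lem:inverse}, so again $\|\mathcal B^{-1}\|\le C/\mu$.

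Finally, deform $\eta$ within the interior of $K$ to a large multiple of $\omega$, and deform the $\gamma_i$ to $\omega$. The final pair is positive by the classical Hodge--Riemann relations, and the continuity principle finishes the proof.
\end{proof}

\section{The Hodge--Riemann relations for semistable classes}\label{sec:global}

The next lemma is a variant of the $\partial\bar\partial$-argument of Dinh--Nguy\^en \cite{DN}.

\begin{lemma}\label{lem:rep}
Let $\Omega,\Omega'$ be smooth closed forms that give a positive pair at each point of $M$. Every $\alpha\in H^{p,q}(M)$ with $[\Omega']\alpha=0$ has a smooth closed representative $u$ with $\Omega'\wedge u=0$.
\end{lemma}

\begin{proof}
We may assume $pq>0$. On the bundle $\ker\Omega'$, the operator $d$ has injective symbol. Indeed, if $\sigma\wedge u=0$ for a nonzero real covector $\sigma$, then $u\wedge\bar u=0$, so $u=0$. Closed currents with values in this bundle are therefore smooth.

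Let $\mathcal E$ be the $L^2$ closure of the smooth $\partial\bar\partial$-exact $(p,q)$-forms. Pointwise we have $h_\Omega(v)\ge c|v|^2-C|\Omega'\wedge v|^2$, while $\int_Mv\wedge\bar v\wedge\Omega=0$ for $v\in\mathcal E$. So $\|v\|\le C\|\Omega'\wedge v\|$ on $\mathcal E$, and $\Omega'\wedge\mathcal E$ is closed in $L^2$.

Suppose that an $L^2$ form $\psi$ of bidegree $(p-1,q-1)$ satisfies $\int_M\Omega'\wedge v\wedge\bar\psi=0$ for all $v\in\mathcal E$. Then $\Omega'\wedge\partial\bar\partial\psi=0$, so $\partial\bar\partial\psi$ is smooth. It is also exact, so Stokes' theorem and positivity give $\partial\bar\partial\psi=0$.

Let $u_0$ be a smooth closed representative of $\alpha$. By the $\partial\bar\partial$-lemma, $\Omega'\wedge u_0$ is $\partial\bar\partial$-exact, so it pairs trivially with every such $\bar\psi$. Hence $\Omega'\wedge u_0=\Omega'\wedge v$ for some $v\in\mathcal E$. Take $u=u_0-v$.
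\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HR}]
Fix K\"ahler representatives $\gamma_i$ and a norm on cohomology. Let $\Omega'$ be $\Omega\gamma_0$ or, if $r=0$, $[G_{j+1}(\chi)]$. Let $\Omega_t,\Omega_t'$ be the corresponding classes for $\chi+2t\omega$, and put $q_t(\alpha)=\epsilon_{p,q}\int_M\alpha\wedge\bar\alpha\wedge\Omega_t$.

For $0<t\le1$, apply Proposition~\ref{prop:mix} to a form in $[\chi]+t[\omega]$ with $Q_\omega<\theta$, using the second weight. We obtain $\eta\in[\chi]+2t[\omega]$ and $\mu$ with
\[
\int_M\frac{\xi^n}\mu\le\frac C{\sqrt t},\qquad \xi=\eta+A\omega\ge\omega .
\]
For a small fixed $\varepsilon>0$, the cohomologous forms
\[
\gamma_i+\varepsilon(\eta-\chi-2t\omega)=\varepsilon\xi+\bigl(\gamma_i-\varepsilon\chi-\varepsilon(A+2t)\omega\bigr)
\]
lie between $\varepsilon\xi$ and $C\xi$. So Proposition~\ref{prop:point} applies to representatives of $\Omega_t$ and $\Omega_t'$, with a constant independent of $t$.

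Suppose $\Omega_t'\alpha=0$, and let $u$ be the representative given by Lemma~\ref{lem:rep}. For a fixed smooth closed form $\Psi$ of complementary degree, $|\Psi|_\xi\le|\Psi|_\omega\le C$. Therefore
\[
\Bigl|\int_M\alpha\wedge\Psi\Bigr|^2\le C\int_M\mu|u|_\xi^2\,\xi^n\int_M\frac{\xi^n}\mu\le\frac C{\sqrt t}\,q_t(\alpha).
\]
Letting $\Psi$ run through a basis of cohomology gives
\begin{equation}\label{eq:sqrt}
q_t(\alpha)\ge c\sqrt t\,\|\alpha\|^2\qquad\text{for }\alpha\in\ker\Omega_t' .
\end{equation}

We now induct on $p+q$. The map $\Omega'\colon H^{p,q}\to H^{n-q+1,n-p+1}$ is onto. This is trivial if $pq=0$. Otherwise $\Omega'\gamma_0$ is already onto from $H^{p-1,q-1}$, by the hard Lefschetz statement in degree $p+q-2$. So every $\alpha\in\ker\Omega'$ can be written as $\alpha=\alpha_t+O(t)$ with $\alpha_t\in\ker\Omega_t'$. If $\alpha\ne0$, then \eqref{eq:sqrt} gives
\[
q_0(\alpha)=q_t(\alpha_t)+O(t)\ge c\sqrt t\,\|\alpha\|^2-O(t)>0
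\]
for small $t$. This proves the Hodge--Riemann relations.

If $\Omega\alpha=0$, then $\Omega\gamma_0\alpha=0$ and $q_0(\alpha)=0$, so $\alpha=0$. Since $h^{p,q}=h^{n-q,n-p}$, multiplication by $\Omega$ is an isomorphism. This completes the induction.
\end{proof}

\end{document}
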